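\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}

\subjclass[2020]{13F60, 16G20, 18G80}
\keywords{cluster category, cluster character, limit arc, leapfrog, Poisson bracket}

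\begin{document}
\title[Cluster characters for all triangulations]{Cluster characters for all triangulations of a completed infinity-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paquette and Y{\i}ld{\i}r{\i}m attach a cluster character to each cluster-tilting subcategory of a completed discrete cluster category of type $\mathbb{A}$, and prove the exchange formula for objects involving no limit arc. We construct a cluster character for every triangulation, leapfrogs included, which satisfies the exchange formula for all crossing arcs. Its values are Laurent series with non-negative coefficients. It satisfies a formula of Caldero--Keller type for every pair of objects, and it sends the rigid objects to a basis of the ring that it generates. We show that the exchange formula cannot be extended to the remaining extensions of the category, and that these define a Poisson bracket instead.
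\end{abstract}

\maketitle

\section*{Introduction}

The discrete cluster categories of Igusa and Todorov \cite{IT} are $2$-Calabi--Yau categories whose indecomposable objects are the arcs of a disk with infinitely many marked points. Paquette and Y{\i}ld{\i}r{\i}m \cite{PY} completed such a category to a triangulated category $\Cb$ which also contains the limit arcs, that is, the arcs ending at an accumulation point. To a cluster-tilting subcategory of $\Cb$ they attach a cluster character, whose values are infinite sums of Laurent monomials. They prove the exchange formula for two objects $M,N$ under three restrictions \cite[Theorem 6.13]{PY}. No summand of $M$ or $N$ may be a limit arc. The space $\Hom(M,N[1])$ must be one dimensional. Finally, the initial triangulation must be cluster-tilting, which forces a two-sided fountain and exactly one limit arc at each accumulation point.

\medskip

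In this paper we remove all three restrictions. Their character has to be changed for this, since it fails the exchange formula already for a limit arc crossing an ordinary arc (Example \ref{ex-fountain}). Let $\E(M,N)\subseteq\Hom(M,N[1])$ be the subspace of extensions that come from crossings. For an arbitrary triangulation $T$, we define a character $X^T$ from the Grassmannians of what we call continuous submodules of $\E(-,M)$. It is multiplicative, it sends the arcs of $T$ to the initial variables, and its values are series in finite Laurent monomials with non-negative coefficients. Our main result, Theorem \ref{main}, is that for all objects $M,N$,
\[
\dim\E(M,N)\cdot X^T(M)X^T(N)=\int_{\PP\E(M,N)}X^T+\int_{\PP\E(N,M)}X^T,
\]
where one integrates the character of the middle term against the Euler characteristic. In particular, the exchange formula holds for any two crossing arcs. The characters of the $\E$-rigid objects form a basis of the ring generated by all characters (Theorem \ref{basis}). One cannot replace $\E(M,N)$ by $\Hom(M,N[1])$ in the exchange formula, whatever the character (Proposition \ref{nogo}). The extensions outside $\E$ obey a different law: the difference of the two corresponding integrals is a Poisson bracket (Theorem \ref{poisson}). When $T$ has no leapfrog, $X^T$ is canonical (Proposition \ref{fan}). When it has one, $X^T$ depends on a normalization, and the results hold for each normalization.

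\medskip

Cluster characters go back to Caldero--Chapoton \cite{CCh} and Palu \cite{P1}, and the displayed formula is modelled on \cite{CK,P2}. J{\o}rgensen and Palu \cite{JP} treat infinite clusters for objects whose modules have finite length, and Esentepe and Faber \cite{EF} use the character of \cite{PY} to study infinite friezes. \c{C}anak\c{c}{\i} and Felikson \cite{CF} obtain Laurent series and skein relations for lambda lengths on infinite surfaces, with respect to triangulations without leapfrogs. The functor $\E$ is due to \c{C}anak\c{c}{\i}, Kalck and Pressland \cite{CKP}, who show that its weak cluster-tilting subcategories are the triangulations, and that the functorially finite ones are those without leapfrogs. They announce a sequel with a cluster character computing formal lambda lengths. The idea of using $\E$ for this purpose is thus theirs. We have not seen that sequel, and we expect it to overlap with this paper when $T$ has no leapfrog. Our products of triangular matrices are a formal version of those in \cite{FG,MW}; infinite products of this kind occur in Bonahon's work on shearing \cite{Bo}. We compute Euler characteristics with torus actions, as in \cite{CI}.

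\section{The disk and its triangulations}

The boundary of the disk is oriented counter-clockwise. We fix an infinite discrete set of marked points on it, with finitely many accumulation points, each approached from both sides. Its closure is denoted $Z$, and the points of $Z$ which are not accumulation points are \emph{regular}. A regular point $p$ has regular neighbours $p^-$ and $p^+$. For an accumulation point we put $p^\pm=p$. The pairs $\{p,p^+\}$ with $p$ regular are the \emph{boundary segments}, and all other pairs of distinct points of $Z$ are \emph{arcs}. An arc is \emph{ordinary} if both endpoints are regular, and is a \emph{limit arc} otherwise. Two pairs \emph{cross} if their four endpoints are distinct and alternate.

Throughout, $T$ is a \emph{triangulation}, that is, a maximal set of pairwise non-crossing arcs. An \emph{edge} is an arc of $T$ or a boundary segment, and a \emph{triangle of $T$} is a triple of points pairwise joined by edges. By maximality, a pair that crosses no edge is an edge. In particular, a limit of edges is an edge or a single point.

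We choose a boundary segment $\{\omega,\alpha\}$ with $\alpha=\omega^+$, called the \emph{root}, and order $Z$ counter-clockwise from $\alpha$ to $\omega$. A pair $l<r$ is then identified with the interval $[l,r]$. Two edges are nested or have disjoint interiors, and the root $[\alpha,\omega]$ contains all of them.

\begin{lemma}\label{triangles}
\begin{enumerate}[$(1)$]
\item Let $[l,r]$ be an edge and $l<m<r$. If $m$ is interior to no edge properly contained in $[l,r]$, then $l,m,r$ is a triangle of $T$.
\item Two edges $s'\subsetneq s$ with no edge strictly between them are sides of a triangle of $T$.
\item If $m$ is both a left endpoint and a right endpoint of edges, then there is a unique triangle $l_m<m<r_m$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge crossing $[l,m]$ or $[m,r]$ does not cross $[l,r]$, so it is properly contained in $[l,r]$ and has $m$ in its interior.

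(2) Some endpoint $m$ of $s'$ is interior to $s$. An edge with $m$ in its interior properly contains $s'$. By (1), $m$ splits $s$ into two edges. One of them contains $s'$, and so equals $s'$.

(3) Take the largest edges $[l_m,m]$ and $[m,r_m]$. An edge crossing $[l_m,r_m]$ would cross one of them or contradict its maximality. For any other triangle $l<m<r$, the pair $[l,r]$ crosses one of these two edges.
\end{proof}

A point as in (3) is a \emph{node}. All regular points other than $\alpha,\omega$ are nodes. For a node $m$ we write
\[
\tau_m=[l_m,r_m],\qquad \tau'_m=[l_m,m],\qquad \tau''_m=[m,r_m],
\]
and we call $\tau'_m,\tau''_m$ the \emph{children} of $\tau_m$. No edge lies strictly between $\tau_m$ and a child, every edge with $m$ in its interior contains $\tau_m$, and $\tau_m$ determines $m$.

\begin{definition}
A \emph{limit sequence} is a sequence of distinct arcs $t_n=\{p_n,q_n\}$ of $T$ such that the counter-clockwise boundary intervals from $p_n$ to $q_n$ decrease. Let their intersection run from $p$ to $q$. If $p=q$, we require that $p_n\ne p\ne q_n$ for all $n$. The ordered pair $(p,q)$ is the \emph{end} of the sequence. If $p\neq q$, the arc $\{p,q\}\in T$ is its \emph{limit}. The sequence is a \emph{fountain} if $p_n$ or $q_n$ is eventually constant, and a \emph{leapfrog} otherwise. A triangulation without leapfrogs is a \emph{fan triangulation}.
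\end{definition}

\begin{lemma}\label{ends}
There are finitely many ends. Each end has a limit sequence in which consecutive terms are sides of a triangle of $T$, and which eventually contains every limit sequence with that end.
\end{lemma}

\begin{proof}
In a limit sequence, $p_n\ne p$ for all $n$, or $q_n\ne q$ for all $n$. In the first case $p$ is an accumulation point, and it determines $q$. Indeed, the endpoints near $p$ of two such sequences interlace, so their arcs would cross if the other endpoints had different limits. The second case is symmetric. This proves the first claim.

Fix a limit sequence. The arcs of $T$ lying weakly between two of its terms form a chain, which eventually contains every limit sequence with the same end. If infinitely many arcs lie between $t_n$ and $t_{n+1}$, then a monotone sequence of them gives an end located there. This happens for finitely many $n$ only. Hence the chain is eventually a sequence of nested edges, and Lemma \ref{triangles}(2) applies.
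\end{proof}

We call such a sequence a \emph{tail}, and we freely discard its first terms. We will meet three kinds of totally ordered sets of edges: the edges containing a given edge, the edges having a given point in their interior, and the set $T_\gamma$ of edges crossing a given arc $\gamma$, ordered along $\gamma$. Every infinite subset of such a set contains a limit sequence. By Lemma \ref{ends}, each of them is the union of a finite set and finitely many tails.

\section{The completed cluster category}

We work over $\CC$. The category $\Cb$ of \cite{PY} is Hom-finite, Krull--Schmidt and triangulated. We use only the following facts about it. The first three are in \cite[Section 3]{PY}, in particular Corollary 3.11, Proposition 3.14 and the discussion after it. The last is in \cite[Section 3]{CKP}. A boundary segment stands for the zero object.

\begin{enumerate}[(C1)]
\item The indecomposable objects are the arcs, and $\{a,b\}[1]=\{a^-,b^-\}$.
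\item For arcs $\gamma,\delta$, the space $\Hom(\gamma,\delta[1])$ is one dimensional in the following cases, and zero otherwise:
\begin{enumerate}[(i)]
\item $\gamma$ and $\delta$ cross;
\item $\gamma=\{z,a\}$ and $\delta=\{z,b\}$, where $z$ is an accumulation point and $z,a,b$ are distinct and in counter-clockwise order;
\item $\gamma=\delta$ joins two accumulation points.
\end{enumerate}
\item For $a_1,a_2,a_3,a_4$ in counter-clockwise order, there is a non-split exact triangle
\[
\{a_1,a_3\}\to\{a_2,a_3\}\oplus\{a_4,a_1\}\to\{a_2,a_4\}\to\{a_1,a_3\}[1].
\]
The middle term of a non-zero extension is $\{a,b\}$ in case (ii), and $0$ in case (iii).
\item There is an additive subfunctor $\E(-,-)$ of $\Hom(-,-[1])$ such that $\E(\gamma,\delta)\ne0$ if and only if the arcs $\gamma,\delta$ cross.
\end{enumerate}

Thus $\dim\E(M,N)=\dim\E(N,M)$, and $\E(M,N)=\Hom(M,N[1])$ as soon as $M$ or $N$ involves only ordinary arcs. We say that $M$ is \emph{rigid} if $\E(M,M)=0$.

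\begin{lemma}\label{rotation}
Let $s\ne s'$ be non-crossing arcs. Then $\Hom(s,s')\neq0$ if and only if $s=\{b,c\}$ and $s'=\{b,c'\}$ with $b,c,c'$ in counter-clockwise order. In this case, if an arc $\gamma$ crosses both $s$ and $s'$, then a non-zero morphism $s\to s'$ induces an isomorphism $\E(s',\gamma)\to\E(s,\gamma)$.
\end{lemma}

\begin{proof}
The first claim is (C2) applied to $s$ and $s'[-1]$. For the second, write $\gamma=\{a,d\}$ with $b,a,c,c',d$ in counter-clockwise order. A generator $\varepsilon$ of $\E(s',\gamma)$ lies in an exact triangle
\[
\gamma\to\{c',d\}\oplus\{b,a\}\to s'\xrightarrow{\ \varepsilon\ }\gamma[1].
\]
By the first claim, there is no non-zero morphism from $s$ to the middle term. Hence composition with $\varepsilon$ is injective on $\Hom(s,s')$.
\end{proof}

For a node $m$, the non-zero morphisms among the three sides therefore run as $\tau'_m\to\tau_m\to\tau''_m\to\tau'_m$, whenever the sides concerned are arcs.

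\section{Laurent series attached to a triangulation}\label{series}

Let $\Mon$ be the group of finite Laurent monomials in indeterminates $x_t$, $t\in T$, and put $x_t=1$ for a boundary segment $t$. As in \cite{PY}, let $\BB$ be the group of all formal integer combinations of elements of $\Mon$. The product of two such series is defined when each monomial has only finitely many factorizations into a monomial of the first and a monomial of the second.

Consider the bipartite graph $\Gamma$ with two vertices $\lambda_p,\rho_p$ for each $p\in Z$, in which $\lambda_l$ is joined to $\rho_r$ when $[l,r]$ is an edge. It is a forest. Indeed, an inclusion-minimal edge $[l,r]$ of a cycle would have neighbours $[l,r']$ and $[l',r]$ with $l'<l$ and $r<r'$, and these cross. We choose one vertex in each component of $\Gamma$ and give it the value $1$. The other vertices then have unique values in $\Mon$ such that
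\begin{equation}\label{gauge}
\lambda_l\rho_r=x_{[l,r]}\qquad\text{for every edge }[l,r].
\end{equation}
The root and these chosen vertices form the \emph{normalization}. For a node $m$ we put $u_m=\rho_m/\lambda_m$.

\begin{lemma}\label{independent}
The monomials $u_m$ are multiplicatively independent.
\end{lemma}

\begin{proof}
As $\Gamma$ is a forest, $\Mon$ is the abelian group generated by the vertices of $\Gamma$, subject to two kinds of relations: the chosen vertices equal $1$, and $\lambda_l\rho_r=1$ for each boundary segment $[l,r]$. The latter relations group the vertices into classes, within which all the $\rho_p$ and $\lambda_p^{-1}$ are identified. The group $\Mon$ is free on the classes that contain no chosen vertex.

For each node $m$, link the class of $\lambda_m$ to that of $\rho_m$, so that $u_m$ is the product of the two classes it links. An accumulation point gives an isolated link. The regular nodes between two successive accumulation points give a two-way infinite path. Each of these paths lies in one component of $\Gamma$, because $\lambda_m,\rho_{r_m},\lambda_{l_m},\rho_m$ is a path in $\Gamma$. It therefore contains at most one chosen vertex. Given a product of the $u_m$ with exponents not all zero, consider a path that it involves. The two outermost classes involved have non-zero exponents, and at least one of them is a free generator.
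\end{proof}

For a finite set $P\subset Z$, let $N'(P)$ be the set of nodes $m$ such that the interval $\tau'_m$ meets $P$, and define $N''(P)$ in the same way from $\tau''_m$. The intersection $N'(P)\cap N''(P)$ is finite. Indeed, if $p<m<q$ with $p\in\tau'_m$ and $q\in\tau''_m$, then $\tau_m$ is the smallest edge containing $[p,q]$.

Let $R\subset\BB$ consist of the series for which there are finite sets $P\subset Z$ and $H_0\subset\Mon$, and an integer $d$, such that every monomial of the series has the form $h\prod_m u_m^{a_m}$, where
\[
h\in H_0,\qquad |a_m|\le d,\qquad a_m<0\Rightarrow m\in N'(P),\qquad a_m>0\Rightarrow m\in N''(P).
\]
Consider the factorizations of a given monomial into a fixed number of monomials of this form. Once the factors $h$ are fixed, Lemma \ref{independent} determines the sum of the exponents of each $u_m$. These exponents are bounded, and outside $N'(P)\cap N''(P)$ they all have the same sign. There are thus finitely many factorizations, and $R$ is a commutative ring.

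For a node $m$, put
\[
K'_m=\begin{pmatrix}1&u_m^{-1}\\0&1\end{pmatrix},\qquad K''_m=\begin{pmatrix}1&0\\u_m&1\end{pmatrix}.
\]
Suppose that we are given a set of nodes $m$ whose edges $\tau_m$ are nested, and a choice $K_m\in\{K'_m,K''_m\}$ for each of them. Their \emph{ordered product} is
\[
\prod K_m=\sum_{k\ge0}\ \sum_{\tau_{m_1}\supsetneq\cdots\supsetneq\tau_{m_k}}(K_{m_1}-1)\cdots(K_{m_k}-1).
\]
If the set is cut into an initial and a final part, the product factors accordingly. Its determinant is $1$, since each coefficient of the determinant is that of a finite subproduct.

Let $s\supseteq s'$ be edges. A node $m$ is \emph{between} them if $\tau_m\subseteq s$ and $s'$ is contained in a child of $\tau_m$. Let $G(s,s')$ be the ordered product over these nodes, with $K_m=K'_m$ if $s'\subseteq\tau'_m$ and $K_m=K''_m$ if $s'\subseteq\tau''_m$. Then $G(s,s')\in SL_2(R)$, and $G(s,s'')=G(s,s')G(s',s'')$ for $s\supseteq s'\supseteq s''$.

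We say that $p\in Z$ is \emph{of right type} if it is the right endpoint of an edge but is not a node. Let $\be_1,\be_2$ be the standard basis of $R^2$, and put
\[
w_p=\begin{cases}\lambda_p\be_1+\rho_p\be_2&\text{if $p$ is a node,}\\ \rho_p\be_2&\text{if $p$ is of right type,}\\ \lambda_p\be_1&\text{otherwise.}\end{cases}
\]
For an edge $s=[l,r]$, we define vectors $v^s_p\in R^2$ by
\[
v^s_l=\lambda_l\be_1,\qquad v^s_r=\rho_r\be_2,\qquad v^s_p=\Big(\prod K_m\Big)w_p\quad\text{for }l<p<r.
\]
The last product runs over the nodes $m\ne p$ such that $\tau_m\subseteq s$ and $p$ is interior to $\tau_m$, with $K_m=K'_m$ if $p<m$ and $K_m=K''_m$ if $p>m$.

\begin{lemma}\label{transport}
If $s\supseteq s'$ are edges and $p\in s'$, then $v^s_p=G(s,s')v^{s'}_p$.
\end{lemma}

\begin{proof}
If $p$ is interior to $s'$, this is a factorization of the ordered product. Let $p$ be the left endpoint of $s'$, the other case being symmetric. The nodes between $s$ and $s'$ with $l_m=p$ come last, and their matrices $K'_m$ fix $\be_1$. If $p$ is also the left endpoint of $s$, there are no other nodes and we are done. Otherwise, the other nodes are those in the product defining $v^s_p$, followed by $p$ itself if $p$ is a node. We conclude because $w_p=K''_p\lambda_p\be_1$ if $p$ is a node, and $w_p=\lambda_p\be_1$ if it is not.
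\end{proof}

Write $v_p=v^{[\alpha,\omega]}_p$, and $D(\gamma)=D(p,q)=\det(v_p,v_q)$ for $\gamma=[p,q]$. By Lemma \ref{transport}, we have $D(p,q)=\det(v^s_p,v^s_q)$ for any edge $s\supseteq[p,q]$. Together with \eqref{gauge} and the Pl\"ucker relation, this gives the following.

\begin{proposition}\label{ptolemy}
We have $D(t)=x_t$ for every edge $t$, and for all $a<b<c<d$ in $Z$,
\[
D(a,c)D(b,d)=D(a,b)D(c,d)+D(a,d)D(b,c).
\]
\end{proposition}

\section{Continuous modules over $\T$}

Let $\T$ be the additive subcategory of $\Cb$ generated by $T$. For an object $M$, write $F=F_M=\E(-,M)$ and regard it as a contravariant functor on $\T$. A submodule $U$ has a dimension vector $\udim U\colon T\to\Z_{\geq 0}$, which we extend by zero to the boundary segments.

Let $t_n=\{p_n,q_n\}$ be a tail with end $(p,q)$, where $p\ne q$, and with limit $t$. Put $s_n=\{p,q_n\}$; this arc need not belong to $T$. By Lemma \ref{rotation} there are non-zero morphisms $t_n\to s_n\leftarrow t$, unique up to scalars. They induce maps
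\[
F(t_n)\xleftarrow{\ i_n\ }F(s_n)\xrightarrow{\ j_n\ }F(t).
\]

\begin{definition}
A submodule $U$ of $F_M$ is \emph{continuous} if, along every tail and for all large $n$,
\[
U(t_n)=i_n\big(j_n^{-1}U(t)\big)\ \text{ if }p\ne q,\qquad U(t_n)=0\ \text{ if }p=q.
\]
We denote by $\Gr_e(M)$ the set of continuous submodules of dimension vector $e$.
\end{definition}

Along a fountain, the condition says that $U(t_n)$ is the image of $U(t)$ if $q_n=q$, and its preimage if $p_n=p$. It is thus a finite generation condition on $U$ in the first case, and a finite cogeneration condition on $F/U$ in the second.

Let $\gamma$ be an arc and $p\neq q$. For large $n$, exactly one of the following holds, independently of $n$:
\begin{itemize}
\item $\gamma$ crosses none of $t_n,s_n,t$, or crosses all three;
\item $\gamma$ ends at $q$ and crosses only $t_n$ and $s_n$;
\item $\gamma$ ends at $p$ and crosses only $t_n$.
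\end{itemize}
By Lemma \ref{rotation}, for any $M$ and large $n$, the map $i_n$ is therefore injective and $j_n$ is surjective.

\begin{lemma}\label{thin}
Let $\gamma$ be an arc. A function $e\colon T_\gamma\to\{0,1\}$ is the dimension vector of a continuous submodule of $F_\gamma$, necessarily unique, if and only if the following conditions hold.
\begin{enumerate}[$(a)$]
\item The value of $e$ changes finitely many times along $\gamma$, each time between two sides of a triangle of $T$.
\item Each of the inequalities $e(\tau'_m)\ge e(\tau_m)$, $e(\tau_m)\ge e(\tau''_m)$ and $e(\tau''_m)\ge e(\tau'_m)$ holds whenever both of its edges lie in $T_\gamma$.
\item On a tail in $T_\gamma$ with end $(p,q)$, the function $e$ is eventually $0$ if $\gamma$ ends at $p$, and eventually $1$ if $\gamma$ ends at $q\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the list above, continuity amounts to (c), together with $e(t_n)=e(t)$ for large $n$ whenever the limit $t$ lies in $T_\gamma$. Now $T_\gamma$ is the union of a finite set and finitely many tails. Moreover, two consecutive arcs of $T_\gamma$ are sides of a triangle, by Lemma \ref{triangles}(2) for a root that makes them nested. Hence continuity is equivalent to (a) and (c).

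By Lemma \ref{rotation}, $e$ defines a submodule if and only if $e(s)\ge e(s')$ for all $s,s'\in T_\gamma$ with $\Hom(s,s')\ne0$. Such arcs have a common endpoint, which is shared by all the arcs of $T_\gamma$ between them. Given (a), it is therefore enough to test consecutive arcs, and this is (b).
\end{proof}

\begin{proposition}\label{grass}
Let $M=\gamma_1\oplus\cdots\oplus\gamma_r$ be a sum of arcs. Then $\Gr_e(M)$ is a projective variety. Its Euler characteristic is the number of tuples $(U_1,\ldots,U_r)$ of continuous submodules $U_i\subseteq F_{\gamma_i}$ with $\sum_i\udim U_i=e$.
\end{proposition}

\begin{proof}
We may assume that $\Gr_e(M)$ is non-empty, so that $e$ is eventually constant on each tail. Choose $n_0$ such that, on each tail and for $n\geq n_0$, the value $e(t_n)$ is constant and each $\gamma_i$ has reached its eventual crossing pattern. For $n\ge n_0$, the structure map between $F(t_n)$ and $F(t_{n+1})$ is an isomorphism. For any submodule $U$ of dimension vector $e$, it identifies $U(t_n)$ with $U(t_{n+1})$. Hence $U$ is determined by its values on a finite set $\Phi\subset T$, which depends only on $M$ and $e$. Being a submodule is a closed condition in $\prod_{t\in\Phi}\Gr(e(t),F(t))$.

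Continuity is also closed. This is clear for an end with $p=q$, so let $p\ne q$ and $n\ge n_0$. There is a non-zero morphism between $s_n$ and $s_{n+1}$, in the same direction as the one between $t_n$ and $t_{n+1}$, and it also induces an isomorphism under $F$. The diagram formed by these two isomorphisms and by $i_n,j_n,i_{n+1},j_{n+1}$ commutes up to non-zero scalars. Indeed, parallel composites come from a Hom-space of dimension at most one, and by Lemma \ref{rotation} they vanish on the same summands $F_{\gamma_i}$. The continuity conditions for $n$ and $n+1$ are therefore equivalent. We are left with the closed condition $U(t_{n_0})=i_{n_0}(j_{n_0}^{-1}U(t))$. Enlarging $n_0$ gives an isomorphic variety.

The torus $(\CC^*)^r$ acts on $\Gr_e(M)$ by scaling the summands. Its fixed points are the submodules $U_1\oplus\cdots\oplus U_r$, and such a sum is continuous exactly when each $U_i$ is. A variety with a torus action has the same Euler characteristic as its fixed locus \cite{BB}.
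\end{proof}

\section{Cluster characters}

\subsection{The definition}
An object need not have a $\T$-approximation, so we define the monomial that plays the role of the index directly. Put $\mu_p=\rho_p$ if $p$ is of right type, and $\mu_p=\lambda_p$ otherwise. For an arc $\gamma=[p,q]$, let $t=[l,r]$ be the smallest edge containing it, and put
\[
x^{g(\gamma)}=\begin{cases}\mu_p\rho_q&\text{if }q=r,\\ \mu_p\mu_qu_m&\text{if $q<r$ and $t=\tau_m$ for a node $m$,}\\ \mu_p\mu_q&\text{otherwise.}\end{cases}
\]
We extend $g$ additively to all objects. For a dimension vector $e$, put
\[
\partial e(m)=e(\tau_m)-e(\tau'_m)-e(\tau''_m),\qquad \hat y^{\,e}=\prod_m u_m^{\partial e(m)},
\]
provided that $\partial e$ has finite support. If $e$ is the unit vector at the diagonal of a quadrilateral of $T$, then \eqref{gauge} shows that $\hat y^{\,e}$ is the usual ratio of the two products of opposite sides. We define
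\begin{equation}\label{character}
X^T(M)=x^{g(M)}\sum_e\chi(\Gr_e(M))\,\hat y^{\,e},
\end{equation}
where the sum is over the $e$ with $\chi(\Gr_e(M))\neq0$.

\begin{proposition}\label{expansion}
The series \eqref{character} is well defined. For $M=\gamma_1\oplus\cdots\oplus\gamma_r$, it is equal to $D(\gamma_1)\cdots D(\gamma_r)$.
\end{proposition}

\begin{proof}
By Proposition \ref{grass}, and since $R$ is a ring, it suffices to treat one arc $\gamma=[p,q]$. We must show that $D(\gamma)$ is the sum of the monomials $x^{g(\gamma)}\hat y^{\,e}$ over the functions $e$ of Lemma \ref{thin}. If $\gamma\in T$, both sides are $\lambda_p\rho_q$. Assume that $\gamma\notin T$.

For a point $a$ interior to an edge $s$, let $C(s,a)$ be the chain of edges contained in $s$ that have $a$ in their interior. A term of the $i$-th coordinate of $v^s_a$ is obtained by selecting the off-diagonal entry of $K_m$ at finitely many nodes. Record on each edge of $C(s,a)$ the current matrix index minus one. This is a bijection from these terms to the functions $e\colon C(s,a)\to\{0,1\}$ with $e(s)=i-1$ that satisfy (a), (b) and the following condition: if $a$ is not a node, then on all small edges $e$ equals $1$ if $a$ is of right type, and $0$ otherwise. Extending $e$ by zero, the corresponding term is
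\begin{equation}\label{term}
\mu_a\prod_{\tau_m\subseteq s}u_m^{\partial e(m)}.
\end{equation}
Indeed, the off-diagonal entry of $K'_m$ is used when $\partial e(m)=-1$, and that of $K''_m$ when $\partial e(m)=1$. If $a$ is a node, the factor at $m=a$ comes from $w_a=\lambda_a(\be_1+u_a\be_2)$.

The extra condition is exactly (c) at the point $a$. To see this, suppose that $a$ is not a node. By Lemma \ref{triangles}(1), the chain $C(s,a)$ has no smallest element, so it ends in a tail. This tail shrinks to an edge $[a,b]$, to an edge $[b,a]$, or to the point $a$. The point $a$ is of right type in the second case only.

Now let $t=[l,r]$ be the smallest edge containing $\gamma$. The set $T_\gamma$ consists of the edges properly contained in $t$ that have $p$ or $q$ in their interior.

Suppose first that $t=\tau_m$. Then $p<m<q$. Write $(a_1,a_2)$ and $(b_1,b_2)$ for the coordinates of $v^{\tau'_m}_p$ and $v^{\tau''_m}_q$. Lemma \ref{transport} gives
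\[
D(\gamma)=\det\big(K'_mv^{\tau'_m}_p,\,K''_mv^{\tau''_m}_q\big)=u_ma_1b_1+a_1b_2+u_m^{-1}a_2b_2.
\]
If $l<p$ and $q<r$, then $T_\gamma=C(\tau'_m,p)\sqcup C(\tau''_m,q)$. The three summands correspond to the values $(0,0),(0,1),(1,1)$ of $(e(\tau'_m),e(\tau''_m))$, which are the ones allowed by (b). Their coefficients are $u_m^{1+\partial e(m)}$, so the claim follows from \eqref{term}. If $p=l$, then $T_\gamma=C(\tau''_m,q)$ and $D(\gamma)=\mu_pu_m(b_1+u_m^{-1}b_2)$. If $q=r$, then $T_\gamma=C(\tau'_m,p)$ and $D(\gamma)=\rho_q(a_1+u_m^{-1}a_2)$. The claim follows in the same way.

Suppose now that $t$ is not of the form $\tau_m$, and that $l<p$. By Lemma \ref{triangles}(1) and (2), the chain $C(t,p)\setminus\{t\}$ is non-empty and has no largest element, so it increases to $t$. Its members do not contain $q$, and hence $q=r$. Thus $T_\gamma=C(t,p)\setminus\{t\}$, and $D(\gamma)$ is $\rho_q$ times the first coordinate of $v^t_p$. Its terms correspond to the functions that vanish near $t$. The tail converging to $t$ has end $(q,l)$, so this is condition (c) at $q$. The remaining case $p=l$ is symmetric. There $T_\gamma=C(t,q)\setminus\{t\}$, and $D(\gamma)$ is $\mu_p$ times the second coordinate of $v^t_q$. The functions equal $1$ near $t$, as (c) requires for the end $(r,p)$. In both cases the value recorded on $t$ itself does not enter \eqref{term}, since $t$ is no $\tau_m$.
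\end{proof}

\subsection{The exchange formula}
For $\varepsilon\in\Hom(M,N[1])$, let $Y_\varepsilon$ be the middle term of the exact triangle $N\to Y_\varepsilon\to M\xrightarrow{\varepsilon}N[1]$.

\begin{lemma}\label{constructible}
The objects $Y_\varepsilon$ fall into finitely many isomorphism classes, and each class occurs on a constructible subset of $\Hom(M,N[1])$.
\end{lemma}

\begin{proof}
For an ordinary arc $W$, the number $c_Y(W)=\dim\Hom(W,Y[1])$ counts the summands of $Y$ that cross $W$. Let $P$ be the set of endpoints of the summands of $M\oplus N$. If a summand of $Y_\varepsilon$ had an endpoint outside $P$, a short ordinary arc around that endpoint would cross it without crossing $M\oplus N$. This contradicts the long exact sequence. Moreover, an arc $\gamma$ occurs in $Y_\varepsilon$ at most $\dim\Hom(\gamma,M\oplus N)$ times. This proves the first claim.

By the long exact sequence, $c_{Y_\varepsilon}(W)$ is determined by the ranks of two matrices depending linearly on $\varepsilon$. It therefore suffices to show that $c_Y$ determines $Y$. Let $c_Y=c_{Y'}$, and let $\nu(\gamma)$ be the difference between the multiplicities of an arc $\gamma$ in $Y$ and in $Y'$. Fix $\gamma=\{a,b\}$. If $a$ is regular, put $a'=a$ and $a''=a^+$. Otherwise let $a'$ and $a''$ be regular points just before and just after $a$, so close that no other endpoint of $Y\oplus Y'\oplus\gamma$ lies between them or equals one of them. Define $b',b''$ in the same way. With $c_Y=0$ on boundary segments, a check on each summand shows that
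\[
c_Y(\{a',b'\})+c_Y(\{a'',b''\})-c_Y(\{a',b''\})-c_Y(\{a'',b'\})
\]
is the multiplicity of $\gamma$ in $Y$ plus that of $\gamma[-1]$. Hence $\nu(\gamma)+\nu(\gamma[-1])=0$ for all $\gamma$. The function $\nu$ has finite support, and every orbit of the shift is infinite or a single arc. Thus $\nu=0$.
\end{proof}

For a constructible set $V\subseteq\PP\Hom(M,N[1])$, we may now define
\[
\int_VX^T=\sum_{[Y]}\chi\big(\{[\varepsilon]\in V\mid Y_\varepsilon\cong Y\}\big)\,X^T(Y).
\]

\begin{theorem}\label{main}
Let $T$ be any triangulation. The map $X^T$ takes values in $R$, and these values have non-negative coefficients. Moreover, the following hold for all objects $M,N$ of $\Cb$.
\begin{enumerate}[$(1)$]
\item We have $X^T(t)=x_t$ for $t\in T$, and $X^T(M\oplus N)=X^T(M)X^T(N)$.
\item If $\E(M,N)$ is one dimensional, and $B_1,B_2$ are the middle terms of non-zero elements of $\E(M,N)$ and $\E(N,M)$, then
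\[
X^T(M)X^T(N)=X^T(B_1)+X^T(B_2).
\]
\item In general,
\[
\dim\E(M,N)\cdot X^T(M)X^T(N)=\int_{\PP\E(M,N)}X^T+\int_{\PP\E(N,M)}X^T.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Non-negativity follows from Proposition \ref{grass}. Part (1), and the fact that the values lie in $R$, follow from Propositions \ref{expansion} and \ref{ptolemy}. By (C3), these two propositions also give (2) when $M$ and $N$ are arcs.

Write $M=\bigoplus_{i=1}^rM_i$ and $N=\bigoplus_{j=1}^sN_j$ as sums of arcs. The torus $(\CC^*)^{r+s}$ acts on $\PP\Hom(M,N[1])$ by scaling the summands. It preserves $\PP\E(M,N)$ and the isomorphism class of $Y_\varepsilon$. Its fixed points are the non-zero spaces $\Hom(M_i,N_j[1])$, because these have distinct weights. Let $Y_{ij}$ be the middle term of a non-zero element of $\Hom(M_i,N_j[1])$. For an invariant constructible set $V$, passing to the fixed points gives
\begin{equation}\label{localization}
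\int_VX^T=\sum_{(i,j)}X^T(Y_{ij})\prod_{i'\ne i}X^T(M_{i'})\prod_{j'\ne j}X^T(N_{j'}),
\end{equation}
the sum being over the fixed points in $V$. The fixed points of $\PP\E(M,N)$, and those of $\PP\E(N,M)$, are indexed by the crossing pairs $M_i,N_j$. There are $\dim\E(M,N)$ such pairs. By the case of arcs, the two contributions of each pair add up to $X^T(M)X^T(N)$. This proves (3), of which (2) is a special case.
\end{proof}

\subsection{Rigid objects}
Let $\mathcal A^T\subseteq R$ be the ring spanned by the values of $X^T$. Take indeterminate vectors $y_p=(y_{p,1},y_{p,2})$ for $p\in Z$, and let $\mathcal P$ be the ring generated over $\Z$ by the determinants $\Delta_{[p,q]}=\det(y_p,y_q)$ with $p<q$. It is classical that the products of such determinants with pairwise non-crossing indices form a basis of $\mathcal P$; see \cite{KR}. Let $\mathcal A$ be the quotient of $\mathcal P$ by the relations $\Delta_s=1$, where $s$ runs over the boundary segments. For an object $M$, let $\Delta_M$ be the product of the $\Delta_\gamma$ over its summands.

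\begin{theorem}\label{basis}
For every triangulation $T$, the assignment $\Delta_M\mapsto X^T(M)$ is an isomorphism $\mathcal A\to\mathcal A^T$. The characters of the rigid objects, taken up to isomorphism, form a $\Z$-basis of $\mathcal A^T$.
\end{theorem}

\begin{proof}
The substitution $y_p\mapsto v_p$ gives a surjection $\mathcal A\to\mathcal A^T$, and $\mathcal A$ is spanned by the $\Delta_M$ with $M$ rigid. Let $f=\sum c_M\Delta_M$ be a combination of these that maps to zero. We must show that all $c_M$ vanish. The idea is to specialize the $v_p$ to an arbitrary generic configuration of vectors.

\emph{Step 1: a finite set of edges.} Let $P_0$ consist of $\alpha$ and the endpoints occurring in $f$. For $p\in P_0$, choose an edge ending at $p$ and take the chain of all edges containing it. If no edge ends at $p$, take the chain of all edges containing $p$. Delete the tails from the union of these chains, far enough out to keep the chosen edges and the limits of the tails. This leaves a finite set $E$ of edges. Let $P$ consist of $P_0$ and the endpoints of the edges in $E$.

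For each $s'\in E$ other than the root, let $s$ be the smallest member of $E$ properly containing it. Either $s,s'$ are sides of a triangle of $T$, or the edges between them form a tail. If $p\in P_0$ lies on no edge, then the edges containing $p$ below the smallest such member of $E$ form a leapfrog. By cutting far enough out, we may assume that these tails involve pairwise disjoint sets of nodes. We may also assume that, in each fountain, $s$ and $s'$ both end at the common endpoint. Let $W$ be the set of all nodes involved in the tails. For $m\in W$, let $\xi_m=u_m^{\pm1}$ be the off-diagonal entry of the corresponding matrix $K_m$.

\emph{Step 2: free parameters.} The group generated by the $\lambda_p,\rho_p$ with $p\in P$ is finitely generated. So is its intersection with the free abelian group on the $u_m$, $m\in W$, and this intersection therefore involves only a finite set $W_0\subset W$. Let $H$ be generated by these $\lambda_p,\rho_p$ and by the $u_m$ with $m\in W_0$. By Lemma \ref{independent}, the $\xi_m$ with $m\in W\setminus W_0$ are independent modulo $H$.

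For $p\in P$, the coordinates of $v_p$ are formal power series in these $\xi_m$, with coefficients in $\Z[H]$ and of bounded degree in each variable. Take a homomorphism $\psi\colon\Mon\to\CC^*$, and any complex values for the $\xi_m$ with $m\in W\setminus W_0$, almost all zero. Applying $\psi$ to the coefficients and substituting these values is a ring homomorphism on such series.

\emph{Step 3: specialization.} Let $(y_p)_{p\in P}$ be vectors in $\CC^2$ such that all $\Delta_{[p,q]}(y)$ are non-zero, and $\Delta_s(y)=1$ for the boundary segments $s$ with endpoints in $P$. We claim that $f(y)=0$. Choose $\psi$ with $\psi(x_t)=\Delta_t(y)$ for all edges $t$ with endpoints in $P$. For $s=[l,r]\in E$, the matrix $Q_s$ with columns $y_l/\psi(\lambda_l)$ and $y_r/\psi(\rho_r)$ lies in $SL_2(\CC)$. Acting on $y$ by $SL_2(\CC)$, we may assume that $Q_{[\alpha,\omega]}=1$.

Let $s\supsetneq s'$ be as in Step 1. We arrange for $G(s,s')$ to specialize to $Q_s^{-1}Q_{s'}$. If $s=\tau_m$ and $s'$ is a child, this is automatic. Indeed, $y_m$ is determined by its determinants with the vectors at the endpoints of $s$, so that $y_m=Q_s(\psi(\lambda_m)\be_1+\psi(\rho_m)\be_2)$. Across a fountain, $Q_s^{-1}Q_{s'}$ is unitriangular, of the same shape as the matrices $K_m$, and one free parameter suffices. A leapfrog contains infinitely many free matrices of each shape. Unitriangular matrices generate $SL_2(\CC)$, so its ordered product can be given any value in $SL_2(\CC)$.

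It follows that $v_p$ specializes to $y_p$ for each endpoint $p$ of an edge in $E$. If $p\in P_0$ lies on no edge, we use the leapfrog around $p$ to specialize $v_p$ to the non-zero vector $y_p$. This proves the claim.

\emph{Step 4: rescaling.} Now let $y$ be any configuration with non-zero determinants. The boundary segments $s$ with endpoints in $P$ form disjoint paths. We can therefore multiply each $y_p$ by a Laurent monomial in the $\Delta_s(y)$ so that all the $\Delta_s$ become $1$. Step 3 then gives an identity
\[
\sum_Mc_M\Delta_M\prod_s\Delta_s^{n_{M,s}}=0
\]
with integers $n_{M,s}$. After clearing denominators, this is a relation among distinct members of the basis of $\mathcal P$. Hence all $c_M$ are zero.
\end{proof}

\subsection{The remaining extensions}
We first show that Theorem \ref{main}(2) cannot be extended from $\E$ to all extensions, for any character.

\begin{proposition}\label{nogo}
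There is no multiplicative map $X$ from the objects of $\Cb$ to an integral domain, non-zero on arcs, which satisfies the exchange formula whenever $\Hom(M,N[1])$ and $\Hom(N,M[1])$ are both one dimensional.
\end{proposition}

\begin{proof}
Write $X_{ab}$ for the value on $\{a,b\}$. Let $z$ be an accumulation point, and let $a,b,c$ be pairwise non-adjacent regular points with $z,a,b,c$ in counter-clockwise order. By (C2), the hypothesis applies to $N=\{z,b\}$ with $M=\{z,a\}\oplus\{z,c\}$, and also with $M=\{a,c\}$. By (C3),
\[
X_{za}X_{zb}X_{zc}=X_{ab}X_{zc}+X_{bc}X_{za}=X_{ac}X_{zb}.
\]
Hence $X_{ac}=X_{za}X_{zc}$. If the points are far enough apart, the same argument gives $X_{ab}=X_{za}X_{zb}$ and $X_{bc}=X_{zb}X_{zc}$. The first equality above then reads $\pi=2\pi$ for the non-zero element $\pi=X_{za}X_{zb}X_{zc}$, a contradiction.
\end{proof}

These extensions still give identities between characters. Put
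\[
V(M,N)=\PP\Hom(M,N[1])\setminus\PP\E(M,N).
\]

\begin{theorem}\label{poisson}
For every triangulation $T$, there is a unique Poisson bracket on $\mathcal A^T$ such that, for all objects $M,N$,
\[
\{X^T(M),X^T(N)\}=\int_{V(M,N)}X^T-\int_{V(N,M)}X^T.
\]
\end{theorem}

\begin{proof}
Uniqueness is clear. Give the polynomial ring in the $y_{p,i}$ the Poisson bracket with $\{y_{z,1},y_{z,2}\}=1$ for each accumulation point $z$, all other brackets between the variables being zero. If $z,a,b$ are distinct, then
\[
\{\det(y_z,y_a),\det(y_z,y_b)\}=\det(y_a,y_b).
\]
Checking the three positions of $z$ in the linear order, we obtain $\{\Delta_\gamma,\Delta_\delta\}=\Delta_{\{a,b\}}$ for $\gamma,\delta$ as in case (ii) of (C2). If $\gamma=\delta$, or if they share no accumulation point, then the bracket is zero. Thus $\mathcal P$ is a Poisson subring. For a boundary segment $s$, the element $\Delta_s$ has zero bracket with everything, since the endpoints of $s$ are regular. The bracket therefore descends to $\mathcal A$, and Theorem \ref{basis} transports it to $\mathcal A^T$.

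Expand the left side by the Leibniz rule, and the right side by \eqref{localization}. A pair of summands in case (ii), in either order, contributes the same term to both sides. A pair in case (iii) contributes zero to the left side, and contributes equally to the two integrals. No other pair contributes.
\end{proof}

\subsection{Fan triangulations}
Let $t_n=\{b,a_n\}$ be a tail which is a fountain, with limit $t=\{b,a\}$. We say that a function $X$ on arcs satisfies the \emph{fountain relation} if, for all such tails and all large $n$,
\begin{equation}\label{fountain}
X(\{a_n,a\})=x_{t_n}x_t\sum_{j\ge n}\frac{x_{\{a_j,a_{j+1}\}}}{x_{t_j}x_{t_{j+1}}}.
\end{equation}

\begin{proposition}\label{fan}
Let $T$ be a fan triangulation. Then $X^T$ is the only function from arcs to $\BB$ that sends each $t\in T$ to $x_t$, satisfies the exchange formula for crossing arcs, and satisfies the fountain relation. In particular, it does not depend on the normalization.
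\end{proposition}

\begin{proof}
For large $n$, the edges $t_j$ with $j\geq n$ and the edge $t$ are nested. Assume that $b$ is their left endpoint, the other case being symmetric. The matrix $G$ between $t_n$ and $t$ is upper unitriangular. Its corner entry is the sum of the $u_m^{-1}$, where $m=\min(a_j,a_{j+1})$ and $j\ge n$. By \eqref{gauge}, we have $u_m^{-1}=\lambda_b^2\,x_{\{a_j,a_{j+1}\}}/(x_{t_j}x_{t_{j+1}})$. By Lemma \ref{transport}, $D(\{a_n,a\})$ is this corner entry times $\rho_{a_n}\rho_a=x_{t_n}x_t\lambda_b^{-2}$. So $X^T$ satisfies \eqref{fountain}.

Let $X$ be another such function, extended by $1$ to the boundary segments. Call $p$ \emph{good} if $X$ and $X^T$ agree on the pairs $[\alpha,p]$ and $[p,\omega]$; thus $\alpha$ and $\omega$ are good. Suppose that $[l,r]$ is an edge with good endpoints, that $l<m<r$, and that $X=X^T$ on $[l,m]$ and $[m,r]$. The exchange formulas for $\alpha,l,m,r$ and for $l,m,r,\omega$ show that $m$ is good.

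Since there is no leapfrog, each point lies on an edge. Each edge is reached from the root in finitely many steps, each across a triangle of $T$ or across a triangle $b,a_n,a$ as in \eqref{fountain}. Hence all points are good. The exchange formula for $\alpha,p,q,\omega$ now gives $X=X^T$ on $[p,q]$.
\end{proof}

\begin{remark}
One may give the boundary segments their own indeterminates in Section \ref{series}; Lemma \ref{independent} then follows by specializing them to $1$. Lambda lengths with convergent horocycles satisfy the Ptolemy relations and \eqref{fountain}. For a fan triangulation, the induction above therefore shows that the series $D(\gamma)$, evaluated at the lambda lengths of the edges, converges to the lambda length of $\gamma$. This recovers the Laurent expansions of \cite{CF} for the disk. For a triangulation with a leapfrog, our series are formal and we make no claim about convergence.
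\end{remark}

We end with two examples, both with a single accumulation point $z$.

\begin{example}\label{ex-fountain}
Let $T$ consist of all arcs ending at a regular point $b$, as in \cite[Examples 6.14 and 6.15]{PY}. The variables on the two sides of $\gamma=\{b,z\}$ are $x_1,x_2,\ldots$ and $x_{1'},x_{2'},\ldots$, and $x_z=x_\gamma$. With $x_0=x_{0'}=1$, put
\[
\Sigma=\sum_{n\ge0}\frac1{x_nx_{n+1}},\qquad \Sigma'=\sum_{n\ge0}\frac1{x_{n'}x_{(n+1)'}}.
\]
Then
\[
X^T(\{b^+,z\})=x_z\Sigma,\qquad X^T(\{z,b^-\})=x_z\Sigma',\qquad X^T(\{b^-,b^+\})=\Sigma+\Sigma',
\]
and the exchange formula for $\gamma$ and $\{b^-,b^+\}$ visibly holds.

Let $X^{PY}$ be the character of \cite{PY}. Its convention differs from ours by a shift, so that $X^{PY}(\gamma[1])=x_z$. The crossing arcs to compare are $\gamma[1]$ and $\beta=\{b^-,b^+\}[1]$, and the middle terms are $\gamma$ and $\gamma[2]$. The cited examples give
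\[
X^{PY}(\beta)=\Sigma+\Sigma'+x_z^{-2},\qquad X^{PY}(\gamma)=x_z\Sigma+x_z^{-1}.
\]
The zero submodule contributes $x_z^{-1}$ to $X^{PY}(\gamma[2])$, and all coefficients of that series are non-negative. Hence $x_z^{-1}$ has coefficient $1$ in $X^{PY}(\gamma[1])X^{PY}(\beta)$, and at least $2$ in $X^{PY}(\gamma)+X^{PY}(\gamma[2])$. So $X^{PY}$ fails the exchange formula for this crossing pair. The extra term of $X^{PY}(\beta)$ comes from a finitely presented submodule which is not continuous.
\end{example}

\begin{example}
Write $Z$ as $\alpha=a_0<a_1<\cdots<z<\cdots<b_1<b_0=\omega$. Put $t_{2k}=[a_k,b_k]$ and $t_{2k+1}=[a_{k+1},b_k]$, and let $T=\{t_n\mid n\geq1\}$. This is a leapfrog, and no arc of $T$ ends at $z$. Write $x_n=x_{t_n}$, so that $x_0=1$, and normalize by $\lambda_\alpha=\lambda_z=1$. The nodes $a_1,b_1,a_2,\ldots$ contribute off-diagonal entries $\xi_1,\xi_2,\xi_3,\ldots$ to $v_z$, where
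\[
\xi_1=\frac1{x_1},\qquad \xi_n\xi_{n+1}=\frac1{x_{n-1}x_{n+1}}.
\]
We obtain
\[
X^T([\alpha,z])=\sum_{\substack{k\text{ odd},\ i_1<\cdots<i_k\\ i_j\equiv j\ (\mathrm{mod}\ 2)}}\xi_{i_1}\cdots\xi_{i_k},\qquad
X^T([z,\omega])=\sum_{\substack{k\text{ even},\ i_1<\cdots<i_k\\ i_j\not\equiv j\ (\mathrm{mod}\ 2)}}\xi_{i_1}\cdots\xi_{i_k}.
\]
The series $X^T([a_1,z])$ is $x_1$ times the part of the first sum with $i_1\ge3$. Separating the terms with $i_1=1$ gives
\[
x_1X^T([\alpha,z])=X^T([a_1,z])+X^T([z,\omega]),
\]
which is the exchange formula for $t_1$ and the limit arc $[\alpha,z]$.
\end{example}

\end{document}
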